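\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ds}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\EVI}{\mathrm{EVI}_\lambda}
\newcommand{\Urd}{\frac{d^+}{dt}}
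\newcommand{\topic}[1]{\par\medskip\noindent\textbf{#1.}\enspace}

\begin{document}

\title[On the existence of gradient descent-ascent flows]
{On the existence of gradient descent-ascent flows in metric spaces and the sharp condition on the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isobe and Shimoyama constructed gradient descent-ascent (GDA) flows on a product of complete metric spaces, assuming convexity of the squared distances along suitable curves and a locally Lipschitz coupling between the two variables. We prove existence, uniqueness and contraction without either hypothesis and without compactness. We only assume that finite convex combinations of the sections of the functional generate gradient flows. It follows that two spaces carry GDA flows for all geodesically convex-concave functionals if and only if they carry gradient flows for all geodesically convex ones. In this generality the evolution variational inequalities hold at almost every time. They hold at every positive time if the coupling is locally Dini continuous. This condition is sharp: for each concave modulus that is not Dini, we give a counterexample in a Hilbert space. We apply the results to Wasserstein spaces over compact Alexandrov spaces and over RCD spaces.
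\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gradient descent-ascent (GDA) flow of a functional $\phi(x,y)$ moves $x$ in the direction of steepest descent and $y$ in the direction of steepest ascent. In Hilbert spaces such flows are covered by the theory of maximal monotone operators \cite{Ro,Br}. Isobe and Shimoyama \cite{IS} formulated them in metric spaces as a pair of evolution variational inequalities. They proved well-posedness under two hypotheses: the squared distances must be convex along suitable curves, and the two variables may interact only through a locally Lipschitz term. They also raised the question of which geometric properties of the spaces are necessary or sufficient.

We show that GDA flows need no geometry beyond what gradient flows need, and we find the exact regularity that the interaction must have. The main difficulty is that, without convexity of the squared distance, the implicit Euler step is not available. We replace it by the gradient flow of a penalized duality gap. This rests on a convergence theorem for increasing sequences of functionals (Section~\ref{sec:gf}) and on a comparison principle for approximate solutions (Section~\ref{sec:int}). Existence is proved in Section~\ref{sec:ex}, the sharp condition on the interaction in Section~\ref{sec:dini}, and applications are given in Section~\ref{sec:app}.

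\subsection{Problem setting}
Let $(X,\ds_X)$ and $(Y,\ds_Y)$ be nonempty complete metric spaces, and let $\ds$ be the $\ell^2$ product distance on $Z=X\times Y$. Throughout, $\lambda\in\R$ is fixed and $\Lambda=|\lambda|$. For $\phi\colon Z\to[-\infty,+\infty]$ put
\[
A=\{x:\phi(x,y)<+\infty\ \forall y\in Y\},\quad
B=\{y:\phi(x,y)>-\infty\ \forall x\in X\},\quad D=A\times B.
\]
We call $\phi$ \emph{admissible} if $D\neq\emptyset$ and, for each $(x,y)\in D$, the \emph{sections} $\phi(\cdot,y)$ and $-\phi(x,\cdot)$ are lower semicontinuous (l.s.c.) and equal to $+\infty$ outside $A$ and $B$, respectively. In the terminology of \cite{IS}, this says that $\phi$ is proper and closed and satisfies their Assumption~2.1. We always assume that $\phi$ is admissible. For $z=(x,y)\in Z$ and $z'=(x',y')\in D$ we set
\begin{equation}\label{eq:b}
b(z,z')=\phi(x,y')-\phi(x',y).
\end{equation}
Then $b(\cdot,z')\colon Z\to(-\infty,+\infty]$ is l.s.c.\ with domain $D$, and $b$ is antisymmetric on $D\times D$. The slope introduced in \cite{IS} is
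\[
|\partial\phi|(z)=\limsup_{D\ni z'\to z}\frac{b(z,z')^+}{\ds(z,z')}\qquad(z\in D).
\]
It is set to $0$ at isolated points of $D$ and to $+\infty$ outside $D$.

\begin{definition}[Pointwise and integral solutions]
Let $w=(u,v)\colon[0,\infty)\to\overline D$ be continuous. It is a \emph{pointwise solution} if, for every $t>0$, we have $w_t\in D$ and
\begin{equation}\label{eq:EVIs}
\left\{\begin{aligned}
&\frac12\Urd\ds_X^2(u_t,x)+\frac\lambda2\ds_X^2(u_t,x)+\phi(u_t,v_t)\le\phi(x,v_t)&&\forall x\in A,\\
&\frac12\Urd\ds_Y^2(v_t,y)+\frac\lambda2\ds_Y^2(v_t,y)+\phi(u_t,y)\le\phi(u_t,v_t)&&\forall y\in B,
\end{aligned}\right.
\end{equation}
where $\Urd$ is the upper right Dini derivative. It is an \emph{integral solution} if, for all $z\in D$ and $0\le s<t$,
\begin{equation}\label{eq:int}
\frac12\ds^2(w_t,z)-\frac12\ds^2(w_s,z)+\int_s^t\Big(b(w_r,z)+\frac\lambda2\ds^2(w_r,z)\Big)dr\le0 .
\end{equation}
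\end{definition}

Pointwise solutions are the solutions of \cite[Definition~1.1]{IS}. Their existence and uniqueness for all $w_0\in\overline D$ is proved in \cite[Theorem~1.4]{IS} under the following two conditions, where $\lambda^-=\max\{-\lambda,0\}$.
\begin{itemize}
\item[(C)] For all $\bar x\in X$ and $x_0,x_1\in A$ there is a curve from $x_0$ to $x_1$ along which all the functionals $\phi(\cdot,y)+\frac1{2\tau}\ds_X^2(\cdot,\bar x)$, $0<\tau<1/\lambda^-$, are $(\tau^{-1}+\lambda)$-convex. The same holds for $-\phi(x,\cdot)$ on $Y$.
\item[(L)] On $D$ we have $\phi(x,y)=\varphi(x,y)+\psi_X(x)+\psi_Y(y)$, where $\psi_X$ and $-\psi_Y$ are l.s.c.\ and the \emph{coupling} $\varphi\colon Z\to\R$ is locally Lipschitz.
\end{itemize}

\subsection{Summary of main results}
Our hypothesis concerns only gradient flows in one variable. The notion of an $\EVI$-flow is recalled in Section~\ref{sec:gf}.

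\begin{assumption}[Gradient flows against mixed strategies]\label{ass:G}
Every finite convex combination of the sections $\phi(\cdot,y)$, $y\in B$, generates an $\EVI$-flow on $X$. Every finite convex combination of the sections $-\phi(x,\cdot)$, $x\in A$, generates an $\EVI$-flow on $Y$.
\end{assumption}

Condition (C) implies Assumption~\ref{ass:G}; see Proposition~\ref{prop:C}.

\begin{theorem}[Well-posedness]\label{thm:main}
Under Assumption~\ref{ass:G} the following hold.
\begin{enumerate}
\item[(i)] Every $w_0\in\overline D$ is the initial point of a unique integral solution $w$. Any two integral solutions satisfy $\ds(w_t,w_t')\le\e^{-\lambda t}\ds(w_0,w_0')$.
\item[(ii)] We have $w_t\in D$ for almost every $t$, and \eqref{eq:EVIs} holds at every $t$ with $w_t\in D$. A pointwise solution starting from $w_0$, if it exists, equals $w$.
\item[(iii)] If $|\partial\phi|(w_0)<\infty$, then $w$ is a pointwise solution, it is locally Lipschitz on $[0,\infty)$, and $|\partial\phi|(w_t)\le\e^{-\lambda t}|\partial\phi|(w_0)$.
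\item[(iv)] If $\lambda>0$, then $\phi$ has a unique saddle point $w^*$, and $\ds(w_t,w^*)\le\e^{-\lambda t}\ds(w_0,w^*)$.
\end{enumerate}
\end{theorem}

A functional $f$ on $X$ is \emph{geodesically $\lambda$-convex} if any two points of its domain are joined by a constant-speed minimizing geodesic $(x_t)_{t\in[0,1]}$ with $f(x_t)\le(1-t)f(x_0)+tf(x_1)-\frac\lambda2t(1-t)\ds_X^2(x_0,x_1)$. The next result answers the geometric question of \cite{IS} for this class.

\begin{corollary}[Spaces that carry GDA flows]\label{cor:spaces}
The following are equivalent.
\begin{enumerate}
\item[(a)] Every proper, l.s.c., geodesically $\lambda$-convex functional on $X$, and every such functional on $Y$, generates an $\EVI$-flow.
\item[(b)] For every admissible $\phi$ with geodesically $\lambda$-convex sections, every point of $\overline D$ is the initial point of an integral solution.
\end{enumerate}
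In that case Assumption~\ref{ass:G} holds for every $\phi$ as in {\rm(b)}.
\end{corollary}

It remains to decide when $w_t\in D$ for \emph{every} $t>0$ and every initial point. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. It is \emph{Dini} if $\int_0^1\omega(r)r^{-1}dr<\infty$. A function $\varphi$ \emph{has modulus $\omega$} if $|\varphi(z)-\varphi(z')|\le\omega(\ds(z,z'))$.

\begin{theorem}[Dini couplings]\label{thm:dini}
Let Assumption~\ref{ass:G} hold. Suppose that each point of $\overline D$ has a neighbourhood $U=U_X\times U_Y$ such that $\phi(x,y)=\varphi(x,y)+\psi_X(x)+\psi_Y(y)$ on $D\cap U$, where $\varphi$ has a Dini modulus on $D\cap U$. Then every $w_0\in\overline D$ is the initial point of a unique pointwise solution.
\end{theorem}

Together with Theorem~\ref{thm:main}(i), this contains \cite[Theorem~1.4]{IS}, and it covers all locally H\"older couplings. No weaker condition on the modulus is enough.

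\begin{theorem}[Sharpness]\label{thm:sharp}
Let $\omega$ be a modulus that is not Dini. There are a separable Hilbert space $X=Y$ and an admissible $\phi$ with the following properties.
\begin{enumerate}
\item[(i)] Condition {\rm(C)} holds with $\lambda=0$, and $\overline D$ is compact.
\item[(ii)] On $D$ we have $\phi(x,y)=\varphi(x,y)+\psi(x)-\psi(y)$, where $\psi$ is convex and l.s.c., and $\varphi\colon Z\to\R$ has modulus $\omega$.
\item[(iii)] For some $w_0\in D$ and $t_0>0$ the integral solution satisfies $w_{t_0}\notin D$. In particular, no pointwise solution starts from $w_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus the conclusion of \cite[Theorem~1.4]{IS} can fail for a uniformly continuous coupling, even in a Hilbert space, and ``almost every'' cannot be replaced by ``every'' in Theorem~\ref{thm:main}(ii). We do not know whether, for an individual $\phi$ on general spaces, the convex combinations in Assumption~\ref{ass:G} can be replaced by the sections alone.
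\end{remark}

\subsection{Related works}\leavevmode

\topic{GDA flows and dissipative evolutions}
The closest work after \cite{IS} is that of Conger, Hoffmann and Savar\'e \cite{CHS}. They study inequalities of the form \eqref{eq:int}, in differential form at almost every time, for dissipative bifunctions. Their framework includes \eqref{eq:b} and is not built on a splitting such as (L). It also includes $N$-player games, which we do not treat. Their solutions are limits of an implicit scheme, which they solve under a version of (C) for barycentric interpolations of finitely many points, using a metric form of the Knaster--Kuratowski--Mazurkiewicz (KKM) theorem. What Theorem~\ref{thm:main} adds in the zero-sum case is that no convexity of the squared distance is needed. We also use the KKM theorem, with gradient flows in place of barycentric interpolations. To our knowledge, Corollary~\ref{cor:spaces} and Theorems~\ref{thm:dini} and~\ref{thm:sharp} have no earlier counterpart.

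\topic{Gradient flows in metric spaces}
We rely on the structure theory of Muratori and Savar\'e \cite{MS1}. In \cite{MS2} they study convergence of gradient flows without compactness, under a condition on slopes or on Moreau--Yosida regularizations. They show that this condition is automatic for nonincreasing sequences and that $\Gamma$-convergence alone is not enough. We need \emph{nondecreasing} sequences, and Proposition~\ref{prop:mono} treats them without such a condition.

\topic{Origins of the methods}
Comparing an integral solution with a discrete scheme goes back to B\'enilan \cite{Be}. Lemma~\ref{lem:comp} is a doubling of variables in the style of Kuznetsov \cite{Ku}; see also \cite{NS,CHS}. Penalized Nikaid\^o--Isoda functions are a standard tool for computing equilibria \cite{HK}. The first step in the proof of Theorem~\ref{thm:dini} adapts an estimate from \cite[Theorem~3.3]{MS1} and \cite[Proposition~3.2]{IS}. The counterexample uses an antisymmetric saddle function along the diagonal, a device studied by Krauss \cite{Kr}.

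\section{Gradient flows of increasing sequences of functionals}\label{sec:gf}

In this section $(Z,\ds)$ is an arbitrary complete metric space.

\subsection{Basic properties of gradient flows}
A proper l.s.c.\ functional $f\colon Z\to(-\infty,+\infty]$ \emph{generates an $\EVI$-flow} if each $a\in\overline{\Dom f}$ is the initial point of a continuous curve $t\mapsto S_ta=S^f_ta$ that lies in $\Dom f$ for $t>0$ and satisfies
\[
\frac12\Urd\ds^2(S_ta,z)+\frac\lambda2\ds^2(S_ta,z)+f(S_ta)\le f(z)\qquad(t>0,\ z\in\Dom f).
\]
We use the following facts from \cite[Theorems~3.3 and~3.5]{MS1}.
\begin{itemize}
\item[(F1)] A continuous curve $(a_t)_{t\ge0}$ is such a trajectory if and only if, for all $0\le s<t$ and $z\in\Dom f$,
\[
\frac12\ds^2(a_t,z)-\frac12\ds^2(a_s,z)+\int_s^t\Big(f(a_r)+\frac\lambda2\ds^2(a_r,z)\Big)dr\le(t-s)f(z).
\]
\item[(F2)] $\ds(S_ta,S_ta')\le\e^{-\lambda t}\ds(a,a')$, and $(S_t)$ is a semigroup.
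\item[(F3)] The curve $S_ta$ and the function $g(t)=f(S_ta)$ are locally Lipschitz on $(0,\infty)$, and $g(0+)=f(a)$. The right derivative $g'$ exists, $-g'$ equals the squared metric speed almost everywhere, and $-\e^{2\lambda t}g'(t)$ is nonincreasing. In particular, $g$ is nonincreasing and $\ds^2(a,S_ta)\le t\,(f(a)-f(S_ta))$.
\end{itemize}
For $h>0$ with $1+\lambda h>0$, define $t$ by $\int_0^t\e^{\lambda r}dr=h$, so that $\e^{\lambda t}=1+\lambda h$. We write
\[
P_h^f=S_t^f,\qquad \cD_h(p,a;z)=\frac{1+\lambda h}{2h}\ds^2(p,z)-\frac1{2h}\ds^2(a,z).
\]
Integrating the defining inequality with the weight $\e^{\lambda r}$, and using that $g$ is nonincreasing, gives
\begin{equation}\label{eq:step}
\cD_h(P^f_ha,a;z)+f(P^f_ha)\le f(z)\qquad(z\in Z).
\end{equation}
The choice $h=1/(1+\Lambda)$ shows that, for each $a\in\overline{\Dom f}$,
\begin{equation}\label{eq:lower}
f\ge-C_a-\frac{1+\Lambda}2\ds^2(\cdot,a).
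\end{equation}
We put $h_*=\frac1{4(1+\Lambda)}$. If $h\le h_*$, the time $t$ above satisfies $t\le2h$.

\subsection{Convergence without compactness}

\begin{proposition}[Increasing sequences]\label{prop:mono}
Let $F_1\le F_2\le\cdots$ generate $\EVI$-flows $S^1,S^2,\dots$, and let $a\in Z$ satisfy $e_0:=\sup_nF_n(a)<\infty$. Then $(S^n_ta)_n$ converges for every $t\in(0,2h_*]$.
\end{proposition}

The idea is to select discrete paths that dissipate energy as fast as possible in the limit $n\to\infty$. By monotonicity, one such path then approximates many of the flows at once.

\begin{proof}
Fix an integer $M\ge1$ and put $N=M^2$, $\tau=t/N$ and $H=M\tau=t/M$.

\emph{Step 1: optimal chains.} An \emph{$n$-chain} is a sequence $(x_i,e_i)_{i=0}^{N+M}$ in $Z\times\R$ that starts at $(a,e_0)$ and satisfies
\[
F_n(x_i)\le e_i,\qquad \ds^2(x_i,x_{i+1})\le\tau(e_i-e_{i+1}).
\]
For $m\ge n$, every $m$-chain is an $n$-chain. By (F3), any initial segment of an $n$-chain can be continued by $x_{i+1}=S^n_\tau x_i$ and $e_{i+1}=F_n(x_{i+1})$. The Cauchy--Schwarz inequality gives
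\begin{equation}\label{eq:chain}
\ds^2(x_i,x_j)\le(j-i)\tau(e_i-e_j)\qquad(i\le j).
\end{equation}
By \eqref{eq:lower} for $F_1$, we get $e_i\ge-C-(1+\Lambda)t(e_0-e_i)\ge-C-\frac12(e_0-e_i)$. Hence $0\le e_0-e_i\le C_0$, with $C_0$ independent of $n$ and $M$.

Let $\mathcal E_n$ be the closure of the set of vectors $(e_i)_i$ of all $n$-chains. These sets are nonempty, compact and nested. Let $e^*$ be the lexicographically smallest element of $\bigcap_n\mathcal E_n$, and choose $m$-chains $(x^m,e^m)$ with $e^m\to e^*$. Below, $o(1)$ refers to the limit $m\ge n\to\infty$ with $M$ fixed. We claim that
\begin{equation}\label{eq:opt}
F_n(S_\tau^nx_i^m)\ge e^*_{i+1}-o(1)\qquad(0\le i<N).
\end{equation}
If this fails, follow $(x^m,e^m)$ up to the index $i$ and continue with $S^n$. The energy vectors of these $n$-chains have a cluster point in $\bigcap_n\mathcal E_n$ that is lexicographically smaller than $e^*$, a contradiction.

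\emph{Step 2: one block of $M$ steps.} For $0\le i<N$ put
\[
\Delta_i=e_i^*-e^*_{i+1},\qquad\Sigma_i=e_i^*-e^*_{i+M},\qquad g(r)=F_n(S^n_rx_i^m).
\]
We have $g(0)\le e_i^*+o(1)$, and $g(\tau)\ge e_i^*-\Delta_i-o(1)$ by \eqref{eq:opt}. By (F3), $-g'(r)\le\e^{2\Lambda H}(g(0)-g(\tau))/\tau$ for $\tau\le r\le H$. Therefore
\begin{equation}\label{eq:g}
g(r)\ge e_i^*-\Delta_i\big(1+\e^{2\Lambda H}r/\tau\big)-o(1)\qquad(0\le r\le H).
\end{equation}
From \eqref{eq:chain}, \eqref{eq:g} and (F3) we obtain $\ds^2(x^m_i,x^m_{i+M})\le H\Sigma_i+o(1)$ and
\[
\ds^2(S_r^nx_i^m,x^m_{i+M})\le CH(M\Delta_i+\Sigma_i)+o(1)\qquad(0\le r\le H).
\]
Here and below $C$ does not depend on $M$. Now apply (F1) on $[0,H]$ with $z=x^m_{i+M}$, and use $F_n(z)\le e_i^*-\Sigma_i+o(1)$ and \eqref{eq:g}. This gives
\begin{equation}\label{eq:block}
\ds^2(S^n_Hx_i^m,x^m_{i+M})\le H(M\Delta_i-\Sigma_i)+2H\Delta_i+CH^2(M\Delta_i+\Sigma_i)+o(1).
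\end{equation}

\emph{Step 3: summation.} We have $\sum_{i<N}\Delta_i\le C_0$, $\sum_{i<N}\Sigma_i\le MC_0$ and
\[
\sum_{i<N}(M\Delta_i-\Sigma_i)=\sum_{j<M}\big[(e_0-e^*_j)-(e_N^*-e^*_{N+j})\big]\le M(e_0-e_M^*).
\]
So the sum of the left sides of \eqref{eq:block} over $i<N$ is at most $MH\gamma_M+o(1)$, where $\gamma_M=e_0-e_M^*+C/M$. For some $j<M$, which may depend on $m$ and $n$, the sum over the $M$ indices $i\equiv j\pmod M$ is at most $H\gamma_M+o(1)$. By (F2) and the Cauchy--Schwarz inequality,
\[
\ds(S^n_tx_j^m,x^m_{N+j})\le\e^{\Lambda t}\sqrt{t\gamma_M}+o(1).
\]
By \eqref{eq:chain}, both $\ds(a,x_j^m)$ and $\ds(x^m_N,x^m_{N+j})$ are at most $\sqrt{C_0H}$. Thus
\[
\ds(S_t^na,x_N^m)\le\e^{\Lambda t}\big(\sqrt{t\gamma_M}+2\sqrt{C_0H}\big)+o(1).
\]
Using this for the pairs $(n,m)$ and $(m,m)$, we find
\[
\limsup_{m\ge n\to\infty}\ds(S_t^na,S_t^ma)\le2\e^{\Lambda t}\big(\sqrt{t\gamma_M}+2\sqrt{C_0t/M}\big).
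\]
Finally, $e_M^*\ge\inf\{F_n(x):\ds^2(x,a)\le C_0t/M\}$ for each $n$. Lower semicontinuity gives $\liminf_{M\to\infty}e_M^*\ge\sup_nF_n(a)=e_0$. Hence $\gamma_M\to0$, and $(S^n_ta)_n$ is a Cauchy sequence.
\end{proof}

\section{Integral solutions and their approximation}\label{sec:int}

\subsection{Relation to pointwise solutions}

\begin{proposition}\label{prop:equiv}
An integral solution lies in $D$ for almost every $t$ and satisfies \eqref{eq:EVIs} whenever $w_t\in D$. Every pointwise solution is an integral solution.
\end{proposition}

\begin{proof}
The integrand in \eqref{eq:int} is l.s.c.\ in $r$, hence locally bounded below. For an integral solution it is therefore locally integrable, so $w_r\in D$ almost everywhere. Let $w_t\in D$. Dividing \eqref{eq:int} on $[t,t+h]$ by $h$ and using lower semicontinuity, we get
\begin{equation}\label{eq:sum}
\frac12\Urd\ds^2(w_t,z)+\frac\lambda2\ds^2(w_t,z)+b(w_t,z)\le0\qquad(z\in D).
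\end{equation}
For $z=(x,v_t)$ we have $b(w_t,z)=\phi(u_t,v_t)-\phi(x,v_t)$, $\ds(w_t,z)=\ds_X(u_t,x)$ and $\ds(w_{t+h},z)\ge\ds_X(u_{t+h},x)$. This gives the first inequality of \eqref{eq:EVIs}. The choice $z=(u_t,y)$ gives the second.

Conversely, the two inequalities \eqref{eq:EVIs} add up to \eqref{eq:sum}. Fix $0<s<t$ and write the integrand in \eqref{eq:int} as an increasing limit of continuous functions $\beta_n$ on $[s,t]$. The continuous function $r\mapsto\frac12\ds^2(w_r,z)+\int_s^r\beta_n$ has nonpositive upper right derivative, so it is nonincreasing. Let $n\to\infty$, and then $s\downarrow0$.
\end{proof}

\subsection{A comparison principle}
In the rest of this section $(Z,\ds)$ is any complete metric space, $z_0\in D\subset Z$, and $b\colon Z\times D\to(-\infty,+\infty]$ is any function with the following property.
\begin{itemize}
\item[(B)] $b$ is antisymmetric on $D\times D$. For each $z\in D$, the function $b(\cdot,z)$ is l.s.c., has domain $D$, and is bounded below on bounded sets.
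\end{itemize}
Integral solutions, also on bounded intervals, are defined by \eqref{eq:int}. We write $\cM(Q)$ for the set of finitely supported probability measures on a set $Q$, and $b(\theta,z)=\int b(q,z)\,d\theta(q)$.

\begin{definition}[Schemes]
An \emph{$\eps$-scheme} on $[0,T]$ consists of a step $h=T/N\le\eps$, points $W_0,\dots,W_N\in\overline D$ and measures $\theta_1,\dots,\theta_N\in\cM(D)$ such that
\begin{gather}
\cD_h(W_k,W_{k-1};z)+b(\theta_k,z)\le\eps\big(1+\ds(z,z_0)\big)\qquad(z\in D,\ 1\le k\le N),\label{eq:s1}\\
\sum_{k=1}^Nh\int\ds(q,W_k)\,d\theta_k(q)\le\eps.\label{eq:s2}
\end{gather}
Its interpolation is $(w_t,\theta_t)=(W_k,\theta_k)$ for $t\in I_k=((k-1)h,kh]$, with value $W_0$ at $t=0$. An \emph{approximating sequence} for $a\in\overline D$ is a sequence of $\eps_j$-schemes on $[0,T]$ with $\eps_j\to0$, whose initial points tend to $a$, and whose points and measures all lie in one bounded set.
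\end{definition}

For an integral solution we put $\theta_t=\delta_{w_t}$ and $\eps=0$.

\begin{lemma}\label{lem:comp}
Let $\kappa\in C_c^\infty(0,\delta)$ be a probability density. Let $(w,\theta)$ be an $\eps$-scheme on $[0,T]$ with $\eps\le\delta$, and let $(w',\theta')$ be an $\eps'$-scheme or an integral solution on $[0,T]$. Suppose that both lie in the ball $\overline B(z_0,R)$. Then, for $0\le t\le T-2\delta$,
\[
\e^{2\lambda t}\int\kappa(s)\ds^2(w_t,w'_{t+s})\,ds\le\int\kappa(s)\ds^2(w_0,w_s')\,ds+C(\eps+\eps'),
\]
where $C$ depends only on $\kappa,R,T,\lambda$.
\end{lemma}

\begin{proof}
Let $\zeta\ge0$ be smooth, let $z\in D\cap\overline B(z_0,R)$, and let $t$ be a grid point. Multiply \eqref{eq:s1} by $\int_{I_k}\zeta$ and sum by parts. Consecutive averages of $\zeta$ differ by $\int_{I_k}\zeta'+O(h^2)$, so
\begin{multline}\label{eq:weak}
\frac{\zeta(t)}2\ds^2(w_t,z)-\frac{\zeta(0)}2\ds^2(w_0,z)\\
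+\int_0^t\Big(\frac{\lambda\zeta-\zeta'}2\,\ds^2(w_r,z)+\zeta\,b(\theta_r,z)\Big)dr\le C\|\zeta\|_{C^2}\,\eps .
\end{multline}
An integration by parts in \eqref{eq:int} gives the same inequality for integral solutions, for every $t$.

Take $\zeta(r,s)=\e^{2\lambda r}\kappa(s-r)$ and a grid point $t\le T-\delta$ of $w$. Apply \eqref{eq:weak} to $w$ and $\zeta(\cdot,s)$, and integrate with respect to $d\theta_s'(z)\,ds$ over $s\in[0,T]$. Next apply \eqref{eq:weak} to $w'$ and $\zeta(r,\cdot)$ on $[0,T]$, where the boundary terms vanish, and integrate with respect to $d\theta_r(z)\,dr$ over $r\in[0,t]$. Add the two results.

The terms containing $b$ cancel by antisymmetry. Fubini's theorem applies because the measures $\theta_r$ charge only finitely many points $q$ in total, and $s\mapsto b(\theta_s',q)$ is integrable for each of them. By \eqref{eq:s2}, in the remaining terms we may replace $\theta_r$ and $\theta'_s$ by $\delta_{w_r}$ and $\delta_{w_s'}$, at a cost $C(\eps+\eps')$. The double integral then vanishes, since $2\lambda\zeta=\partial_r\zeta+\partial_s\zeta$. This proves the claim at grid points. Moving a general $t$ to the next grid point does not change $w_t$ and changes the left side by at most $Ch$, because $\kappa$ is smooth.
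\end{proof}

\begin{proposition}[Convergence of schemes]\label{prop:conv}
Assume {\rm(B)}, and suppose that every point of $\overline D$ has an approximating sequence on every interval $[0,T]$. Then every point of $\overline D$ is the initial point of a unique integral solution, on $[0,\infty)$ and on each $[0,T]$. Any two integral solutions satisfy $\ds(w_t,w_t')\le\e^{-\lambda t}\ds(w_0,w_0')$. Every approximating sequence converges to the integral solution, locally uniformly on $[0,T)$.
\end{proposition}

\begin{proof}
Let $(w^j,\theta^j)$ be an approximating sequence for $a$. By \eqref{eq:s1} and (B), for each $z\in D$ we have $\ds^2(w_s^j,z)\le\ds^2(w_0^j,z)+C_z(s+\eps_j)$. Taking $z$ close to $a$ shows that
\[
m(\delta):=\limsup_{j\to\infty}\sup_{s\le\delta}\ds(w_s^j,a)\longrightarrow0\qquad(\delta\downarrow0).
\]
Let $\|\cdot\|_\kappa$ be the norm of $L^2(\kappa\,ds)$, with $\kappa$ as in Lemma~\ref{lem:comp}. Since
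\[
\ds(w_t^i,w_t^j)\le\|\ds(w^i_t,w^j_{t+\cdot})\|_\kappa+\|\ds(w^j_t,w^j_{t+\cdot})\|_\kappa,
\]
the lemma gives $\limsup_{i,j}\sup_{t\le T-2\delta}\ds(w^i_t,w^j_t)\le2\e^{\Lambda T}m(\delta)$. Hence $w^j$ converges locally uniformly on $[0,T)$ to a bounded map $w$ with $w_0=a$, and $\|\ds(w_t,w_{t+\cdot})\|_\kappa\le\e^{\Lambda T}m(\delta)$ for $t\le T-2\delta$. Because $\kappa$ is smooth, the same triangle inequality gives $\limsup_{t'\to t}\ds(w_t,w_{t'})\le2\e^{\Lambda T}m(\delta)$ for $t<T-2\delta$. So $w$ is continuous.

Fix $z\in D$. On a closed ball containing all the schemes, $b(\cdot,z)$ is an increasing limit of bounded Lipschitz functions $g_n$. Replace $b(\cdot,z)$ by $g_n$ in \eqref{eq:s1}, multiply by $h$, and sum over the steps between $s$ and $t$. Let $j\to\infty$, using \eqref{eq:s2}, and then let $n\to\infty$. This yields \eqref{eq:int}.

If $w'$ is any integral solution on $[0,T]$, apply Lemma~\ref{lem:comp} to $w^j$ and $w'$. Letting $j\to\infty$ and then $\delta\downarrow0$ gives $\ds(w_t,w'_t)\le\e^{-\lambda t}\ds(a,w_0')$ for $t<T$. This proves uniqueness and contraction. It also shows that the limits for different $T$ agree, so they define a global solution.
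\end{proof}

\section{Existence results for GDA flows}\label{sec:ex}

\subsection{A minimax step via gradient flows}
Let $z_0\in D\subset Z$ with $Z$ complete. A nonempty family $(f_q)_{q\in Q}$ of l.s.c.\ functionals with common domain $D$ is called \emph{generating} if $f_\theta=\int f_q\,d\theta(q)$ generates an $\EVI$-flow for every $\theta\in\cM(Q)$. We look for an inequality like \eqref{eq:step} that has $\sup_qf_q$ on the left and a single $f_\theta$, independent of $z$, on the right.

\begin{lemma}[Finite families]\label{lem:finite}
Let $(f_q)_{q\in Q}$ be a finite generating family and $F=\max_qf_q$. Then $F$ generates an $\EVI$-flow. For all $a\in\overline D$ and $0<h\le h_*$ there is $\theta\in\cM(Q)$ with
\begin{equation}\label{eq:finite}
\cD_h(P_h^Fa,a;z)+F(P_h^Fa)\le f_\theta(z)\qquad(z\in D).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:lower}, there is $c>0$ with $f_q\ge-c(1+\ds^2(\cdot,z_0))$ for all $q$.

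\emph{Step 1: $S_t^{f_\theta}a$ is continuous in $\theta$ on the open simplex.} Let all weights of $\theta$ and $\theta'$ be at least $\eta>0$, and let $a_r,a_r'$ be the corresponding trajectories from $a$. By (F1) with $z=z_0$ and Gronwall's lemma, they are uniformly bounded on $[0,t]$, and $\int_0^tf_\theta(a_r)dr\le C$. Each $f_q$ is bounded below on bounded sets, so $\int_0^t|f_q(a_r)|dr\le C_\eta$. The same holds for $a'$. Both curves are locally Lipschitz on $(0,\infty)$, so we may add their differential inequalities, as in \cite[Lemma~4.3.4]{AGS}. For almost every $r$,
\[
\frac12\frac d{dr}\ds^2(a_r,a_r')+\lambda\ds^2(a_r,a_r')\le(f_\theta-f_{\theta'})(a'_r)-(f_\theta-f_{\theta'})(a_r).
\]
Hence $\ds^2(a_t,a_t')\le C_\eta|\theta-\theta'|$.

\emph{Step 2: one step.} Let $0<\sigma\le h_*$ satisfy $1+\lambda\sigma\ge4c\sigma$. We show that for each $a\in\overline D$ there are $p\in D$ and $\vartheta\in\cM(Q)$ with
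\begin{equation}\label{eq:kkm}
\cD_\sigma(p,a;z)+F(p)\le f_\vartheta(z)+\sigma\qquad(z\in D).
\end{equation}
Let $\bar f$ be the arithmetic mean of the $f_q$. For $0<\eta\le\frac12$ put $g_q=(1-\eta)f_q+\eta\bar f$. By Step~1, $p_\theta=P_\sigma^{g_\theta}a$ is continuous on the closed simplex $\cM(Q)$. So the sets
\[
C_q=\{\theta:\cD_\sigma(p_\theta,a;z)+g_q(p_\theta)\le g_\theta(z)\ \text{for all }z\in D\}
\]
are closed. Each $\theta$ charges some $q$ with $g_q(p_\theta)\le g_\theta(p_\theta)$, and then $\theta\in C_q$ by \eqref{eq:step}. Thus each face of the simplex is covered by the sets indexed by its vertices. By the KKM theorem \cite{KKM}, there is $\theta\in\bigcap_qC_q$. With $p=p_\theta$ and $f_\vartheta=g_\theta$ this means
\[
\cD_\sigma(p,a;z)+(1-\eta)F(p)+\eta\bar f(p)\le f_\vartheta(z)\qquad(z\in D).
\]
Taking $z=z_0$ shows that $p$ is bounded uniformly in $\eta$. So $\bar f(p)$ is uniformly bounded below, and then $F(p)$ is uniformly bounded above. For small $\eta$ we have $\eta(F(p)-\bar f(p))\le\sigma$, which gives \eqref{eq:kkm}.

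\emph{Step 3: the flow of $F$.} Iterate \eqref{eq:kkm} from $W_0=a$ with $\sigma=T/N$, obtaining $W_k$ and $\vartheta_k$. For $z=z_0$ it gives
\[
(1+\lambda\sigma-2c\sigma)\ds^2(W_k,z_0)\le\ds^2(W_{k-1},z_0)+C\sigma,
\]
so the $W_k$ are bounded uniformly for large $N$. Since $f_{\vartheta_k}\le F$, the pairs $(W_k,\delta_{W_k})$ form an approximating sequence for the function $(z,z')\mapsto F(z)-F(z')$, which satisfies (B). By Proposition~\ref{prop:conv} and (F1), $F$ generates an $\EVI$-flow, and the interpolations converge to $S^F_ra$.

Let $\int_0^t\e^{\lambda r}dr=h$, $T=2t$ and $N=2n$. Multiply the $k$-th inequality \eqref{eq:kkm} by $\sigma(1+\lambda\sigma)^{k-1}$ and sum over $k\le n$. The distance terms telescope. Along a subsequence, the weighted means of the $\vartheta_k$ converge to some $\theta\in\cM(Q)$. By Fatou's lemma,
\[
\frac{\e^{\lambda t}}2\ds^2(S_t^Fa,z)-\frac12\ds^2(a,z)+\int_0^t\e^{\lambda r}F(S_r^Fa)\,dr\le hf_\theta(z).
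\]
The integral is at least $hF(S^F_ta)$, and \eqref{eq:finite} follows.
\end{proof}

\begin{proposition}[Minimax step]\label{prop:minimax}
Let $(f_q)_{q\in Q}$ be any generating family and $F=\sup_qf_q$. Let $F(a)<\infty$, $0<h\le h_*$ and $\eps>0$. Then there are $p\in D$ and $\theta\in\cM(Q)$ such that
\begin{gather}
\ds^2(p,a)\le2h\big(F(a)-F(p)\big),\label{eq:m1}\\
\cD_h(p,a;z)+F(p)\le f_\theta(z)+\eps\big(1+\ds(z,z_0)\big)\qquad(z\in D).\label{eq:m2}
\end{gather}
\end{proposition}

\begin{proof}
For finite nonempty $I\subset Q$ put $F_I=\max_{q\in I}f_q$ and $p_I=P_h^{F_I}a$, using Lemma~\ref{lem:finite}. By Proposition~\ref{prop:mono}, $p_I$ converges along every increasing sequence of sets $I$. So the net $(p_I)$ is Cauchy: otherwise we could choose an increasing sequence along which consecutive terms stay a fixed distance apart. Let $p$ be its limit.

For $I\supset J$ we have $F_I(p_I)\ge F_J(p_I)$, so lower semicontinuity gives $F(p)\le\liminf_IF_I(p_I)$. By (F3), $\ds^2(p_I,a)\le2h(F(a)-F_I(p_I))$. This proves \eqref{eq:m1}, and in particular $F(p)<\infty$ and $p\in D$. Finally,
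\[
|\ds^2(p,z)-\ds^2(p_I,z)|\le\ds(p,p_I)\big(2\ds(p,z)+\ds(p,p_I)\big),
\]
so \eqref{eq:finite} for a sufficiently large $I$ gives \eqref{eq:m2}.
\end{proof}

\subsection{A scheme driven by the penalized duality gap}
We return to $Z=X\times Y$ and to the function \eqref{eq:b}. A convex combination of the functionals $b(\cdot,q)$, $q\in D$, is the sum of a functional on $X$ and a functional on $Y$ as in Assumption~\ref{ass:G}. Under that assumption, (F1) shows that the product of their flows is an $\EVI$-flow. Thus $(b(\cdot,q))_{q\in D}$ is generating, and (B) holds by \eqref{eq:lower}.

\begin{proposition}\label{prop:scheme}
Under Assumption~\ref{ass:G}, every $w_0\in\overline D$ has an approximating sequence on every interval $[0,T]$.
\end{proposition}

\begin{proof}
Fix $z_0\in D$ and $c>0$ with $b(\cdot,z_0)\ge-c(1+\ds^2(\cdot,z_0))$. Put $c'=4(\Lambda+c+2)$, choose $R>1$ with
\[
(R-1)^2\ge\e^{c'T}\big(1+(1+\ds(w_0,z_0))^2\big),
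\]
and let $Q=D\cap\overline B(z_0,R)$. Let $K\ge\max\{1,4cR\}$, and choose $W_0\in D$ with $\ds(W_0,w_0)\le1/K$. For $a\in Z$ define the penalized duality gap
\[
F^a(z)=\sup_{q\in Q}\big(b(z,q)-K\ds(q,a)\big).
\]
It is finite for $z\in D$, because $b(z,q)=-b(q,z)$ and $Q$ is bounded. It is $K$-Lipschitz with respect to $a$.

Let $h=T/N\le\min\{h_*,1/K\}$. Given $W_{k-1}\in D$, apply Proposition~\ref{prop:minimax} with $a=W_{k-1}$, $\eps=1/K$ and $f_q=b(\cdot,q)-K\ds(q,W_{k-1})$, $q\in Q$. Call the result $(W_k,\theta_k)$, and put
\begin{align*}
\delta_k&=\ds(W_k,W_{k-1}),& m_k&=\int\ds(q,W_{k-1})\,d\theta_k(q),\\
\Gamma_k&=F^{W_k}(W_k),& \rho_k&=1+\ds^2(W_k,z_0).
\end{align*}
By antisymmetry, \eqref{eq:m2} reads
\begin{equation}\label{eq:a1}
\cD_h(W_k,W_{k-1};z)+b(\theta_k,z)+Km_k+F^{W_{k-1}}(W_k)\le\frac{1+\ds(z,z_0)}K.
\end{equation}
By \eqref{eq:m1}, $\delta_k^2/(2h)\le\Gamma_{k-1}-\Gamma_k+K\delta_k$. Using $K\delta_k\le\delta_k^2/(4h)+hK^2$ and summing, we get
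\begin{equation}\label{eq:a2}
\delta_k^2\le\sum_{i\le k}\delta_i^2\le4h(\Gamma_0-\Gamma_k+TK^2).
\end{equation}

We prove by induction that $\rho_k\le(1+c'h)^k\rho_0$ for $k\le N$, provided that $h$ is small. Suppose this holds for $k-1$. Then $\ds(W_{k-1},z_0)\le R-1$. Taking $q=z_0$ in the definition of $\Gamma_k$ gives $-\Gamma_k\le C_K(1+\delta_k^2)$, with $C_K$ independent of $k$ and $h$. So \eqref{eq:a2} yields $\delta_k\le K^{-2}$ as soon as $h$ is below a threshold that does not depend on $k$. In particular $W_k\in Q$, and taking $q=W_k$ gives $F^{W_{k-1}}(W_k)\ge-K\delta_k\ge-1/K$. Thus \eqref{eq:a1} implies
\begin{equation}\label{eq:a3}
\cD_h(W_k,W_{k-1};z)+b(\theta_k,z)+Km_k\le\frac2K\big(1+\ds(z,z_0)\big)\qquad(z\in D).
\end{equation}
For $q\in Q$ we have $\ds^2(q,z_0)\le\ds^2(W_{k-1},z_0)+2R\,\ds(q,W_{k-1})$. Hence $b(\theta_k,z_0)\ge-c\rho_{k-1}-\frac K2m_k$. With $z=z_0$, \eqref{eq:a3} now gives
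\[
(1+\lambda h)\rho_k+hKm_k\le\big(1+(\Lambda+2c+4)h\big)\rho_{k-1}.
\]
Since $|\lambda h|\le\frac14$, it follows that
\begin{equation}\label{eq:a4}
\rho_k+\tfrac12hKm_k\le(1+c'h)\rho_{k-1}.
\end{equation}
This closes the induction.

Summing \eqref{eq:a4} gives $K\sum_khm_k\le2(1+c'T)R^2$. Therefore
\[
\sum_kh\int\ds(q,W_k)\,d\theta_k(q)\le\sum_kh(m_k+\delta_k)\le\frac CK,
\]
with $C\ge2$ independent of $K$. Together with \eqref{eq:a3}, this says that $(W_k,\theta_k)$ is a $(C/K)$-scheme in $\overline B(z_0,R)$. Let $K\to\infty$.
\end{proof}

\subsection{Proof of the well-posedness theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Propositions~\ref{prop:conv} and~\ref{prop:scheme}. Part (ii) follows from (i) and Proposition~\ref{prop:equiv}.

(iii) Let $L>|\partial\phi|(w_0)$. For small $r$ we have $b(w_r,w_0)+\frac\lambda2\ds^2(w_r,w_0)\ge-L\ds(w_r,w_0)$. Hence $\ds^2(w_h,w_0)\le2L\int_0^h\ds(w_r,w_0)dr$, and so $\ds(w_h,w_0)\le Lh$, for small $h$. Comparing $w$ with its time shift gives $\ds(w_{t+h},w_t)\le\e^{-\lambda t}Lh$ for these $h$ and all $t\ge0$. Thus $w$ is locally Lipschitz. Divide \eqref{eq:int} on $[t,t+h]$ by $h$ and let $h\downarrow0$. By lower semicontinuity,
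\[
b(w_t,z)+\frac\lambda2\ds^2(w_t,z)\le\e^{-\lambda t}L\,\ds(w_t,z)\qquad(z\in D).
\]
So $w_t\in D$ and $|\partial\phi|(w_t)\le\e^{-\lambda t}L$. By (ii), $w$ is a pointwise solution.

(iv) The maps $w_0\mapsto w_t$, $t>0$, are commuting strict contractions of $\overline D$. They have a common fixed point $w^*$, and (i) gives the rate of convergence. For the constant solution, \eqref{eq:int} says that $b(w^*,z)+\frac\lambda2\ds^2(w^*,z)\le0$ for all $z\in D$. So $w^*=(x^*,y^*)\in D$. The choices $z=(x,y^*)$ and $z=(x^*,y)$ give $\phi(x^*,y)\le\phi(x^*,y^*)\le\phi(x,y^*)$ for $(x,y)\in D$, and admissibility extends this to $Z$. Any saddle point $z$ lies in $D$ and satisfies $b(z,w^*)\le0$, so $z=w^*$.
\end{proof}

\section{The sharp regularity condition on the coupling}\label{sec:dini}

\subsection{Sufficiency of the Dini condition}

\begin{proof}[Proof of Theorem~\ref{thm:dini}]
Let $w$ be an integral solution and $t_0>0$. By Theorem~\ref{thm:main}, it suffices to show that $w_{t_0}\in D$. Let $U$ and $\omega$ be the neighbourhood and the Dini modulus at $w_{t_0}$. Choose $0<\sigma<\min\{1,t_0\}$ such that $w_t\in U$ for $t\in J=[t_0-\sigma,t_0+\sigma]$.

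Put $e(t)=\psi_X(u_t)-\psi_Y(v_t)$ for those $t\in J$ with $w_t\in D$. For two such times,
\[
b(w_r,w_s)=e(r)-e(s)+\varphi(u_r,v_s)-\varphi(u_s,v_r).
\]
The points $(u_r,v_s)$ and $(u_s,v_r)$ lie in $D\cap U$, at distance $\ds(w_r,w_s)$. Therefore
\begin{equation}\label{eq:d0}
|b(w_r,w_s)-e(r)+e(s)|\le\omega(\ds(w_r,w_s)),
\end{equation}
and $e\in L^1(J)$. Adding a linear function to $\omega$, we may assume $\omega(r)\ge r$ and absorb the term with $\lambda$. So, for almost every $s\in J$ and all $t<t'$ in $J$,
\begin{equation}\label{eq:d1}
\frac12\ds^2(w_{t'},w_s)-\frac12\ds^2(w_t,w_s)+\int_t^{t'}\big(e(r)-e(s)\big)dr\le\int_t^{t'}\omega(\ds(w_r,w_s))\,dr .
\end{equation}

\emph{Step 1: the modulus of continuity of $w$.} Fix a probability density $\eta\in C_c^\infty(t_0-\sigma,t_0)$. For $0<h\le\sigma$ let
\[
V(h)=\sup_{0\le r\le h}\Big(\int\eta(s)\ds^2(w_{s+r},w_s)\,ds\Big)^{1/2}.
\]
In \eqref{eq:d1} take $t=s$ and $t'=s+h'$ with $h'\le h$, and integrate against $\eta(s)ds$. We have
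\[
\int\eta(s)\big(e(s)-e(s+r)\big)ds=\int\big(\eta(s)-\eta(s-r)\big)e(s)\,ds\le Cr.
\]
By Jensen's inequality, $V(h)^2\le Ch^2+2h\,\omega(V(h))$. Since $V$ is bounded, this gives $V(h)\le C\sqrt h$. Inserting that bound and using concavity gives $V(h)^2\le Ch\,\omega(\sqrt h)$. By contraction between $w$ and its time shifts,
\[
\ds(w_r,w_s)\le CV(h)\qquad(r,s\in[t_0,t_0+h]).
\]

\emph{Step 2: dyadic averages.} Let $\bar e(h)$ be the mean of $e$ over $[t_0,t_0+h]$. In \eqref{eq:d1} take $t=t_0$ and $t'=t_0+h/2$, and average over $s\in[t_0,t_0+h]$. By Step~1,
\[
\bar e(h/2)-\bar e(h)\le Ch^{-1}V(h)^2+\omega(CV(h))\le C\omega(\sqrt h).
\]
The Dini condition implies $\sum_k\omega(\sqrt{2^{-k}\sigma})<\infty$. Hence $\sup_k\bar e(2^{-k}\sigma)<\infty$, and there are times $r_k\to t_0$ with $w_{r_k}\in D$ and $\sup_ke(r_k)<\infty$. Fix $s\in J$ with $w_s\in D$. By \eqref{eq:d0} and lower semicontinuity,
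\[
b(w_{t_0},w_s)\le\liminf_kb(w_{r_k},w_s)<\infty.
\]
Thus $w_{t_0}\in D$.
\end{proof}

\subsection{Necessity of the Dini condition}
In the proof above, each time scale can raise the energy $e$ by a small amount. We build a solution in which infinitely many scales do so at the same instant. We begin with a single scale.

\begin{lemma}\label{lem:one}
There are a separable Hilbert space $\mathcal H_0$, a bounded continuous curve $g\colon\R\to\mathcal H_0$, and continuous functions $\hat e\colon\R\to\R$ and $\hat k\colon\R^2\to\R$ with the following properties.
\begin{enumerate}
\item[(a)] The function $\hat\rho(t,s)=\frac12\|g_t-g_s\|^2$ is $C^1$, and $\partial_t\hat\rho(t,s)+\hat e(t)-\hat e(s)+\hat k(t,s)\le0$.
\item[(b)] $0<\hat e(t)\le C\e^{-2|t|}$.
\item[(c)] $\hat k$ is antisymmetric and $|\hat k(t,s)|\le C\min\{|t-s|,|t-s|^{-1}\}$.
\item[(d)] For each $s$ there is $\zeta_s\in\mathcal H_0$ with $\|\zeta_s\|\le C$ and $\hat k(t,s)=\langle g_t,\zeta_s\rangle$ for all $t$.
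\item[(e)] The map $\mu\mapsto\int g_t\,d\mu(t)$ is injective on probability measures on $[-1,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal H_0=H^2(\R)$, with $\|f\|^2=\frac14\int(f^2+2f'^2+f''^2)$. The function $\chi(t)=(1+|t|)\e^{-|t|}$ has Fourier transform $4(1+\xi^2)^{-2}$. Hence $\chi,\chi'\in\mathcal H_0$ and $\langle\chi(\cdot-t),f\rangle=f(t)$. Put
\begin{gather*}
m(t)=1-\tfrac1{25}\tanh t,\qquad\beta=-m',\qquad g_t=m(t)\chi(\cdot-t),\qquad\hat e=\tfrac12m\beta,\\
\hat k(t,s)=m(t)m(s)\chi'(t-s)+\tfrac12\big(m'(t)m(s)-m(t)m'(s)\big)\chi(t-s).
\end{gather*}
Properties (b) and (c) follow from these formulas and $\chi'(t)=-t\e^{-|t|}$. The identity $\langle g_t,f\rangle=m(t)f(t)$ gives (e). It also gives (d) with $\zeta_s=\hat k(\cdot,s)/m$, which is bounded in $\mathcal H_0$ because $m'/m$ and its derivatives are bounded.

We have $\hat\rho(t,s)=\frac12m(t)^2+\frac12m(s)^2-m(t)m(s)\chi(t-s)$. By direct differentiation, twice the left side in (a) equals
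\begin{equation}\label{eq:diss}
\big(m(t)-m(s)\big)\big(\beta(s)-\beta(t)\big)-\big(1-\chi(t-s)\big)\big(\beta(t)m(s)+m(t)\beta(s)\big).
\end{equation}
Let $\ell=\min\{1,|t-s|\}$. Then $|m(t)-m(s)|\le\frac2{25}\ell$. Since $|(\log\beta)'|\le2$, we have $|\beta(t)-\beta(s)|\le2\ell(\beta(t)+\beta(s))$. Moreover $m\ge\frac{24}{25}$ and
\[
1-\chi(t-s)=\int_0^{|t-s|}r\e^{-r}dr\ge\frac{\ell^2}6.
\]
So \eqref{eq:diss} is at most $\big(\frac4{25}-\frac16\cdot\frac{24}{25}\big)\ell^2(\beta(t)+\beta(s))=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $\lambda=0$, multiplying $\phi$ by a positive constant only rescales time. So we may assume $\omega(1)=1$, and it suffices to obtain the modulus $C\omega$.

\emph{Step 1: the scales.} The function $\omega(r)/r$ is continuous and nonincreasing. It is unbounded near $0$, because $\omega$ is not Dini. Choose $1=r_0>r_1>\cdots$ with $\omega(r_j)=2^jr_j$, and put
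\[
a_j=\omega(r_j),\qquad h_j=r_j^2/a_j=4^{-j}a_j .
\]
Then $r_j\le2^{-j}$, $a_j\downarrow0$, $h_0=1$ and $h_{j+1}\le h_j/4$. Since $\int_{r_{j+1}}^{r_j}\omega(r)r^{-1}dr\le2^{j+1}r_j=2a_j$, we have $\sum_ja_j=\infty$.

Let $X=Y=\ell^2(\mathcal H_0)$. For $t,s\in[-1,1]$ define
\[
\gamma_t=(r_jg_{t/h_j})_{j\ge0},\qquad e(t)=\sum_{j\ge0}a_j\hat e(t/h_j),\qquad k_j(t,s)=a_j\hat k(t/h_j,s/h_j).
\]
The curve $\gamma$ is continuous. The function $e$ is nonnegative and l.s.c., it is finite for $t\ne0$, and $e(0)=+\infty$. Because $h_{j+1}\le h_j/4$, Lemma~\ref{lem:one}(c) gives
\begin{equation}\label{eq:tail}
\sum_{j\ge n}|k_j(t,s)|\le Ca_n\qquad\text{uniformly in }t,s.
\end{equation}

\emph{Step 2: the functional.} For a probability measure $\mu$ on $[-1,1]$ put $x_\mu=\int\gamma_t\,d\mu(t)$. This map is affine, and continuous from the narrow topology to the norm topology. It is injective by Lemma~\ref{lem:one}(e), applied to the coordinate $j=0$. So it is a homeomorphism onto a compact convex set $\mathcal C\subset X$. Define
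\[
\psi(x_\mu)=\int e\,d\mu,\qquad\varphi_j(x_\mu,x_\nu)=\iint k_j(t,s)\,d\mu(t)\,d\nu(s),\qquad\varphi=\sum_j\varphi_j,
\]
with $\psi=+\infty$ outside $\mathcal C$. Then $\psi$ is convex and l.s.c. The function $\varphi$ is antisymmetric and affine in each variable on $\mathcal C\times\mathcal C$.

By Lemma~\ref{lem:one}(d), $\int k_j(t,s)\,d\mu(t)=2^j\langle(x_\mu)_j,\zeta_{s/h_j}\rangle$. So $\varphi_j$ is $C2^j$-Lipschitz in its first variable, and by antisymmetry also in its second. If $r=\ds(z,z')\in(r_{n+1},r_n]$, then \eqref{eq:tail} gives
\[
|\varphi(z)-\varphi(z')|\le C2^nr+Ca_{n+1}\le C\omega(r).
\]
For $r>1$ the same bound holds because $\varphi$ is bounded. Composing with the nearest-point projection onto $\mathcal C\times\mathcal C$ extends $\varphi$ to $Z$ with the same modulus.

Put $A=\Dom\psi$. Let $\phi(x,y)=\varphi(x,y)+\psi(x)-\psi(y)$ for $x\in A$, and $\phi(x,y)=+\infty$ for $x\notin A$. Then $\phi$ is admissible, $D=A\times A$, and (C) holds along segments with $\lambda=0$. This proves (i) and (ii).

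\emph{Step 3: the solution.} Let $x=x_\nu\in A$. The difference $\|\gamma_t-x\|^2-\int\|\gamma_t-\gamma_s\|^2d\nu(s)$ does not depend on $t$. Evaluate Lemma~\ref{lem:one}(a) at $(r/h_j,s/h_j)$, multiply by $a_j=r_j^2/h_j$, integrate with respect to $dr\,d\nu(s)$, and sum over $j$. By monotone convergence and \eqref{eq:tail}, for $-1\le t<t'\le1$,
\[
\frac12\|\gamma_{t'}-x\|^2-\frac12\|\gamma_t-x\|^2+\int_t^{t'}\phi(\gamma_r,x)\,dr\le0 .
\]
For $r\ne0$ we have $\gamma_r\in A$, and by antisymmetry
\[
b\big((\gamma_r,\gamma_r),(x,y)\big)=\phi(\gamma_r,x)+\phi(\gamma_r,y)\qquad((x,y)\in D).
\]
So $w_t=(\gamma_{t-1},\gamma_{t-1})$ is an integral solution on $[0,2]$. We have $w_0\in D$, but $w_1\notin D$ because $\psi(\gamma_0)=e(0)=+\infty$.

Assumption~\ref{ass:G} holds, since proper l.s.c.\ convex functionals on a Hilbert space generate $\mathrm{EVI}_0$-flows. By Propositions~\ref{prop:equiv}, \ref{prop:conv} and~\ref{prop:scheme}, every integral or pointwise solution starting from $w_0$ agrees with $w$ on $[0,2]$. This proves (iii).
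\end{proof}

\section{Applications to geodesic spaces and Wasserstein GDA flows}\label{sec:app}

\subsection{Verification of the hypothesis}

\begin{proposition}\label{prop:C}
Condition {\rm(C)} implies Assumption~\ref{ass:G}.
\end{proposition}

\begin{proof}
The curves in (C) do not depend on the frozen variable. So for any convex combination $f$ of sections on $X$, the functional $f+\frac1{2\tau}\ds_X^2(\cdot,\bar x)$ is $(\tau^{-1}+\lambda)$-convex along them for all $0<\tau<1/\lambda^-$. By \cite[Theorem~4.0.4]{AGS}, a proper l.s.c.\ functional with this property on a complete space generates an $\EVI$-flow. The argument on $Y$ is the same.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spaces}]
Assume (a), and let $\phi$ be as in (b). Each section generates an $\EVI$-flow. By Daneri and Savar\'e \cite[Theorem~3.2]{DS}, such a functional is $\lambda$-convex along \emph{every} geodesic contained in its domain. Any two points of $A$ are joined by a geodesic in $A$, by the geodesic convexity of one section. All sections, and hence all their convex combinations, are $\lambda$-convex along this geodesic. By (a), these combinations generate $\EVI$-flows. The same holds on $Y$. So Assumption~\ref{ass:G} holds, and Theorem~\ref{thm:main} gives (b).

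Assume (b), and let $f$ be a functional on $X$ as in (a). Fix $y_0\in Y$. Put $\phi(x,y_0)=f(x)$, and $\phi(x,y)=-\infty$ for $y\ne y_0$. Then $\phi$ is as in (b), with $D=\Dom f\times\{y_0\}$, and \eqref{eq:int} is the inequality in (F1). So $f$ generates an $\EVI$-flow. The argument on $Y$ is symmetric.
\end{proof}

\subsection{Wasserstein spaces}

\begin{example}[No splitting]
Let $X=\cP_2(\R^n)$, $Y=[1,2]$ and $\phi(\mu,y)=y\Ent(\mu)$, so that the second player chooses the temperature. The entropy generates an $\mathrm{EVI}_0$-flow \cite{AGS}, and so do its positive multiples. The sections on $Y$ are affine. Thus Theorem~\ref{thm:main} applies with $\lambda=0$. There is no splitting with a continuous coupling, because $\phi(\mu,2)-\phi(\mu,1)=\Ent(\mu)$ is not continuous on its domain.
\end{example}

\begin{corollary}[Compact base spaces]
Let $M_1,M_2$ be compact finite-dimensional Alexandrov spaces with curvature bounded below, for instance closed connected Riemannian manifolds. Let $\phi$ be admissible on $\cP_2(M_1)\times\cP_2(M_2)$, with geodesically $\lambda$-convex sections. Then all conclusions of Theorem~\ref{thm:main} hold.
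\end{corollary}

\begin{proof}
On these Wasserstein spaces, every proper l.s.c.\ geodesically $\lambda$-convex functional has $\EVI$ trajectories from all points of its domain \cite{Oh,GO}; see also \cite{Sa}. The flow extends to the closure of the domain by \cite[Corollary~3.8]{MS1}. So condition (a) of Corollary~\ref{cor:spaces} holds.
\end{proof}

Assumption~\ref{ass:G} can also be checked directly, without condition (a).

\begin{corollary}[Entropy-regularized games on RCD spaces]
Let $(M_i,\ds_i,\mathfrak m_i)$, $i=1,2$, be $\mathrm{RCD}(K,\infty)$ spaces, with $\mathfrak m_i\in\cP_2(M_i)$ of full support. Let $\ell\colon M_1\times M_2\to\R$ be bounded and continuous, with all $\ell(\cdot,y)$ and $-\ell(x,\cdot)$ $\kappa$-convex along every geodesic. Put
\[
\phi(\mu,\nu)=\iint\ell\,d\mu\,d\nu+\Ent_{\mathfrak m_1}(\mu)-\Ent_{\mathfrak m_2}(\nu),
\]
with the convention $\infty-\infty=+\infty$. Then Theorem~\ref{thm:main} applies on $\cP_2(M_1)\times\cP_2(M_2)$ with $\lambda=K+\kappa$. If $\ell$ has a Dini modulus, every integral solution is a pointwise solution.
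\end{corollary}

\begin{proof}
Admissibility follows from the lower semicontinuity of the entropies. Up to a constant, a convex combination of sections in $\mu$ is $\Ent_{\mathfrak m_1}(\mu)+\int V\,d\mu$, where $V$ is bounded, continuous and geodesically $\kappa$-convex. Up to another constant, this is the entropy relative to the normalization of $\e^{-V}\mathfrak m_1$. That weighted space is $\mathrm{RCD}(K+\kappa,\infty)$, so its entropy generates an $\mathrm{EVI}_{K+\kappa}$-flow \cite[Sections~5 and~6]{AGS14}. The argument for $\nu$ is the same, so Assumption~\ref{ass:G} holds.

If $\ell$ has modulus $\omega$, then so does $(\mu,\nu)\mapsto\iint\ell\,d\mu\,d\nu$, by Jensen's inequality for a product of optimal plans. Now apply Theorem~\ref{thm:dini}.
\end{proof}

On closed manifolds, this $\phi$ is the functional behind the mean-field Langevin descent-ascent dynamics of \cite{WC}. Our results give convergence to equilibrium only for $\lambda>0$; for oscillating solutions of these dynamics, see \cite{MP}.

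\end{document}
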